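\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\uu}{{}^{u}\!}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

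\title{A Short Proof of the\\Conditional Mean Embedding Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:}
The conditional mean embedding (CME) formula expresses the kernel mean embedding of a conditional distribution through covariance operators.
Klebanov, Schuster, and Sullivan established it under weak hypotheses, for centred and uncentred operators, both exactly and under finite-rank approximation.
We derive all four versions from one short lemma on scalar least squares.
The lemma gives the error of the formula exactly, and so also yields necessary and sufficient conditions for its validity.
The deepest tool used is the closed graph theorem.
One clause of their finite-rank theorem, almost everywhere convergence, turns out to be false: we construct a bounded characteristic kernel for which the approximations diverge at every point.

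\medskip\noindent\textbf{Keywords:}
conditional mean embedding, reproducing kernel Hilbert space, least squares, Haar series.

\medskip\noindent\textbf{2020 Mathematics Subject Classification:}
46E22, 62J02, 42C20.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A probability distribution can be represented by a single element of a reproducing kernel Hilbert space (RKHS), its \emph{kernel mean embedding} \citep{smola2007}.
Much of the appeal of this representation is that conditioning becomes linear algebra: the \emph{conditional mean embedding} (CME) can be computed from covariance operators \citep{fukumizu2004,song2009,fukumizu2013}.
The purpose of this article is to give a proof of this fact that is short and works under the weakest hypotheses.

Let $X$ and $Y$ be random variables, and let $\varphi$ and $\psi$ be the feature maps of RKHSs $\cH$ and $\cG$ over their state spaces; details follow in Section~\ref{sec:setup}.
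The main theorem of \citet[Theorem~4.3]{klebanov2020} gives conditions under which $C_X^\dagger C_{XY}$ is a bounded operator and $\mu_{Y|X=x}=\bE[\psi(Y)\mid X=x]$ satisfies
\begin{equation}
\label{eq:CME}
\mu_{Y|X=x}=\mu_Y+(C_X^\dagger C_{XY})^*(\varphi(x)-\mu_X)
\qquad\text{for $\bP_X$-a.e.\ }x.
\end{equation}
Their Theorem~4.4 covers all characteristic kernels by passing to finite-rank approximations, and their Theorems~5.3 and~5.4 are the uncentred analogues.\footnote{All statement numbers refer to the arXiv versions of the papers cited.}

The original proof of \eqref{eq:CME} passes through two preparatory results, Douglas' factorisation theorem, and four auxiliary lemmas.
The finite-rank theorem has a separate proof.
It adds the factorisation of cross-covariance operators due to \citet{baker1973} and four more lemmas, one of which lifts scalar convergence to a quotient of a tensor product space.
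A second derivation was found by \citet{klebanov2021}.
They first develop a theory of the best approximation of a $\cG$-valued random variable by affine functions of $\varphi(X)$, and then show that the conditional mean lies in the closure of these functions.
Their version of \eqref{eq:CME} has a stronger hypothesis than the original; see Remark~\ref{rem:HS}.

Our argument never projects a vector-valued function.
It rests on one observation: \emph{tested against $g\in\cG$, the error in the CME formula is the residual of the least squares fit of $\bE[g(Y)\mid X=\cdot\,]$ by functions in $\cH$ plus constants.}
The same holds when $\cH$ is replaced by a finite-dimensional subspace.
This has the following consequences.
\begin{enumerate}[label=(\arabic*)]
\item
The main theorem, with all of its conclusions and under each of its alternative hypotheses, follows in a few lines (Theorem~\ref{thm:main}).
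The whole proof consists of the identity \eqref{eq:factor}, the first page of Section~\ref{sec:centred}, and the elementary Lemma~\ref{lem:dense}.
\item
The finite-rank and uncentred versions are instances of the same lemma.
Parseval's identity and dominated convergence take the place of the quotient spaces, the tensor products, Baker's theorem, and the lifting argument.
\item
The statements become sharper.
The exact formula holds if and only if Assumption~B does, and the approximations converge in mean square if and only if Assumption~B$^*$ does.
The truncation may use any orthonormal basis of $\cH$.
\end{enumerate}

\begin{remark}
\label{rem:false}
One assertion of \citet[Theorem~4.4]{klebanov2020} is not proved here, namely that the finite-rank approximations also converge $\bP_X$-almost everywhere.
It is false, as Theorem~\ref{thm:counter} shows; we are not aware of an earlier counterexample.
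Proposition~\ref{prop:ae} gives two valid substitutes.
The main theorem is unaffected.
\end{remark}

\begin{remark}
The ingredients of the proof are known, and the simplification lies in how they are combined.
The regression view of CMEs is due to \citet{grunewalder2012} and is central to \citet{klebanov2021} and \citet{mollenhauer2022}.
Scalar projections already occur as intermediate steps in \citet[Remark~3.2 and Lemma~A.9]{klebanov2020}.
Factorising a covariance operator through $L^2$ is standard \citep[Section~4.3]{steinwart2008}, and \citet{mollenhauer2020} study conditional expectation as a Hilbert--Schmidt operator from an RKHS into $L^2$.
The normal equation is classical \citep[Section~2.1]{engl1996}, and our use of the closed graph theorem is that of \citet{douglas1966}.
\end{remark}

Sections~\ref{sec:setup} and~\ref{sec:assumptions} fix the notation and the hypotheses.
Section~\ref{sec:centred} proves the centred theorems and Section~\ref{sec:uncentred} the uncentred ones.
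Section~\ref{sec:ae} deals with almost everywhere convergence, and Section~\ref{sec:closing} concludes.
Two elementary lemmas are proved in Appendix~\ref{sec:technical}.

\section{Setup and Notation}
\label{sec:setup}

The following assumptions and notation are in force throughout.

\begin{assumption}
\label{ass:standing}
\begin{enumerate}[label=(\alph*)]
\item
$X$ takes values in a measurable space $\cX$ and $Y$ in a Borel space $\cY$, so that a regular conditional distribution $\bP_{Y|X=x}$ exists.
We write $L^2=L^2(\bP_X)$, and $\bR\subseteq L^2$ for the constants.
\item
$\cH$ and $\cG$ are separable real RKHSs over $\cX$ and $\cY$, with kernels $k$ and $\ell$ and measurable feature maps $\varphi(x)=k(x,\cdot)$ and $\psi(y)=\ell(y,\cdot)$.
Thus $h(x)=\ip{h}{\varphi(x)}_\cH$ and $g(y)=\ip{g}{\psi(y)}_\cG$.
We fix an orthonormal basis $(g_j)$ of $\cG$.
\item
$\bE\bigl[\norm{\varphi(X)}_\cH^2+\norm{\psi(Y)}_\cG^2\bigr]<\infty$.
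By the Cauchy--Schwarz inequality, the natural map $\cH\to L^2$ is bounded.
We also write $\cH$ for its image, and overlines denote closures in $L^2$.
\item
The mean embeddings are $\mu_X=\bE[\varphi(X)]$ and $\mu_Y=\bE[\psi(Y)]$.
The centred covariance operators $C_X\colon\cH\to\cH$ and $C_{XY}\colon\cG\to\cH$ are defined by
\[
\ip{h}{C_Xh'}_\cH=\Cov[h(X),h'(X)],\qquad
\ip{h}{C_{XY}g}_\cH=\Cov[h(X),g(Y)].
\]
The uncentred operators $\uu C_X$ and $\uu C_{XY}$ are defined likewise by $\bE[h(X)h'(X)]$ and $\bE[h(X)g(Y)]$.
\item
The CME is $\mu_{Y|X=x}=\int\psi\,\mathrm{d}\bP_{Y|X=x}$, set to zero on the null set where the integral does not exist.
It has mean $\mu_Y$ and, by Jensen's inequality, $\bE\norm{\mu_{Y|X}}_\cG^2<\infty$.
For $g\in\cG$, the function
\[
f_g(x)=\ip{g}{\mu_{Y|X=x}}_\cG
\]
is a version of $\bE[g(Y)\mid X=x]$, and $g\mapsto f_g$ is a bounded linear map $\cG\to L^2$.
\item
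$B^\dagger$ is the Moore--Penrose pseudo-inverse of a bounded operator $B$.
We use only that, for $z\in\ran B$, $B^\dagger z$ is the unique $h\perp\ker B$ with $Bh=z$.
\end{enumerate}
\end{assumption}

\citet{klebanov2020} also require that no non-zero element of $\cH$ vanish $\bP_X$-a.e.
We do not need this.

Define bounded operators $S\colon\cH\to L^2$ and $T\colon\cG\to L^2$ by removing means:
\begin{equation}
\label{eq:ST}
\begin{aligned}
Sh&=h-\bE[h(X)]=\ip{h}{\varphi(\cdot)-\mu_X}_\cH,\\
Tg&=f_g-\bE[f_g(X)]=\ip{g}{\mu_{Y|X=\cdot}-\mu_Y}_\cG.
\end{aligned}
\end{equation}
Then $\ip{Sh}{Sh'}_{L^2}=\Cov[h(X),h'(X)]$ and, by the tower property, $\ip{Sh}{Tg}_{L^2}=\Cov[h(X),g(Y)]$.
In other words,
\begin{equation}
\label{eq:factor}
C_X=S^*S,\qquad C_{XY}=S^*T.
\end{equation}

\section{The Assumptions for CMEs}
\label{sec:assumptions}

We recall the hypotheses of \citet[Section~3]{klebanov2020}, keeping their names.
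Each is required to hold for every $g\in\cG$.
\begin{description}
\item[Assumption A.] $f_g\in\cH$.
\item[Assumption B.] $f_g\in\cH+\bR$.
\item[Assumption C.] Some $h_g\in\cH$ satisfies $\Cov[f_g(X)-h_g(X),h(X)]=0$ for all $h\in\cH$.
\item[Assumption $\uu$C.] Some $h_g\in\cH$ satisfies $\ip{f_g-h_g}{h}_{L^2}=0$ for all $h\in\cH$.
\item[Assumption A$^*$.] $f_g\in\overline{\cH}$.
\item[Assumption B$^*$.] $f_g\in\overline{\cH}+\bR=\overline{\cH+\bR}$.
\end{description}

\begin{remark}
\label{rem:reformulation}
The space $\cH+\bR$ is the orthogonal sum of $\ran S$ and $\bR$.
Hence the centred assumptions say that, for every $g\in\cG$,
\[
\text{(B) } Tg\in\ran S;\qquad
\text{(B$^*$) } Tg\in\overline{\ran S};\qquad
\text{(C) } Tg-Sh_g\perp\ran S\text{ for some }h_g\in\cH.
\]
In particular, B implies both B$^*$ and C.
\citet{klebanov2020} work with the quotients $\cH_{\mathcal C}$ and $L^2_{\mathcal C}$ by the constants.
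Their conditions ``$[f]\in\cH_{\mathcal C}$'' and ``$\cH_{\mathcal C}$ is dense in $L^2_{\mathcal C}$'' become ``$f\in\cH+\bR$'' and ``$\cH+\bR$ is dense in $L^2$'' here.
\end{remark}

The kernel $k$ is \emph{characteristic} if $Q\mapsto\int\varphi\,\mathrm{d}Q$ is injective on the probability measures $Q$ with $\int\norm{\varphi}_\cH\,\mathrm{d}Q<\infty$.
This implies Assumption~B$^*$, by Lemma~\ref{lem:dense}.
It is \emph{$L^2$-universal} if it is bounded and measurable and $\cH$ is dense in $L^2(Q)$ for every probability measure $Q$.
This implies Assumption~A$^*$.

\section{Theory for Centred Operators}
\label{sec:centred}

We treat the exact formula and its truncations together, by restricting to a subspace $\cK$ of $\cH$.

\begin{lemma}
\label{lem:key}
Let $\cK$ be a finite-dimensional subspace of $\cH$, or let $\cK=\cH$ and suppose that Assumption~C holds.
Let $P$ and $\Pi$ be the orthogonal projections of $\cH$ onto $\cK$ and of $L^2$ onto $\overline{S\cK}$.
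Then $\ran PC_{XY}\subseteq\ran PC_XP$, the operator $W=(PC_XP)^\dagger PC_{XY}\colon\cG\to\cH$ is bounded, and the error
\[
r(x)=\mu_{Y|X=x}-\mu_Y-W^*(\varphi(x)-\mu_X)
\]
satisfies
\begin{equation}
\label{eq:key}
\ip{g}{r(\cdot)}_\cG=Tg-\Pi Tg\qquad\text{in $L^2$, for every }g\in\cG.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, for $h\in\cK$ and $g\in\cG$,
\[
PC_XPh=PC_{XY}g
\iff Tg-Sh\perp S\cK
\iff Sh=\Pi Tg.
\]
A solution $h\in\cK$ exists for every $g$: in the first case because $S\cK$ is closed, and in the second by Assumption~C.
So $W$ is defined on all of $\cG$, and its graph
\[
\{(g,h)\in\cG\times\cH \mid PC_XPh=PC_{XY}g,\ h\perp\ker PC_XP\}
\]
is closed.
Hence $W$ is bounded.
Since $\cK^\perp\subseteq\ker PC_XP$, we have $Wg\in\cK$, and therefore $SWg=\Pi Tg$.
Finally, $\ip{g}{r(\cdot)}_\cG=Tg-SWg$ by \eqref{eq:ST}.
\end{proof}

\begin{corollary}
\label{cor:key}
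In the situation of Lemma~\ref{lem:key},
\begin{align}
\label{eq:weak}
\ip{h}{r(\cdot)(y)}_{L^2}&=0\qquad\text{for all }h\in\cK,\ y\in\cY,\\
\label{eq:error}
\bE\norm{r(X)}_\cG^2&=\sum_j\dist_{L^2}(Tg_j,S\cK)^2.
\end{align}
\end{corollary}

\begin{proof}
The function \eqref{eq:key} has mean zero and is orthogonal to $Sh$, hence to $h$.
Taking $g=\psi(y)$ gives \eqref{eq:weak}.
Integrating $\norm{r(x)}_\cG^2=\sum_j\ip{g_j}{r(x)}_\cG^2$ term by term gives \eqref{eq:error}.
\end{proof}

The case $\cK=\cH$ is the main theorem of \citet{klebanov2020}.
The converse at the end is an addition.

\begin{theorem}[Centred CME]
\label{thm:main}
Let Assumptions~\ref{ass:standing} and~C hold.
Then $C_X^\dagger C_{XY}\colon\cG\to\cH$ is bounded and, for all $h\in\cH$ and $y\in\cY$,
\begin{equation}
\label{eq:mainweak}
\ip{h}{\mu_{Y|X=\cdot}(y)}_{L^2}
=\bigl\langle h,\bigl(\mu_Y+(C_X^\dagger C_{XY})^*(\varphi(\cdot)-\mu_X)\bigr)(y)\bigr\rangle_{L^2}.
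\end{equation}
Moreover, the CME formula \eqref{eq:CME} holds under any one of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $k$ is characteristic;
\item $\cH+\bR$ is dense in $L^2$;
\item Assumption~B holds;
\item $f_{\psi(y)}\in\cH+\bR$ for every $y\in\cY$.
\end{enumerate}
Conversely, \eqref{eq:CME} implies Assumption~B.
\end{theorem}

\begin{proof}
Take $\cK=\cH$ in Lemma~\ref{lem:key}.
Then $W=C_X^\dagger C_{XY}$ is bounded and \eqref{eq:weak} is \eqref{eq:mainweak}.
By Lemma~\ref{lem:dense}, each of (i)--(iv) implies Assumption~B$^*$.
So every term in \eqref{eq:error} vanishes and $r=0$ $\bP_X$-a.e., which is \eqref{eq:CME}.
Conversely, if $r=0$ $\bP_X$-a.e., then $Tg=SWg\in\ran S$ for all $g$.
\end{proof}

Without Assumption~C we truncate.
Let $(h_n)$ be any orthonormal basis of $\cH$, and let $P_n$ be the orthogonal projection onto $\cH^{(n)}=\spn\{h_1,\dots,h_n\}$, with $\cH^{(n)}=\cH$ if $n>\dim\cH$.
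Put
\[
C_X^{(n)}=P_nC_XP_n,\qquad C_{XY}^{(n)}=P_nC_{XY}.
\]

\begin{theorem}[Centred CME, finite-rank version]
\label{thm:limit}
Let Assumption~\ref{ass:standing} hold.
Then $\ran C_{XY}^{(n)}\subseteq\ran C_X^{(n)}$, and the functions
\[
\mu^{(n)}(x)=\mu_Y+\bigl(C_X^{(n)\dagger}C_{XY}^{(n)}\bigr)^*(\varphi(x)-\mu_X)\in\cG
\]
satisfy, for all $h\in\cH$ and $y\in\cY$,
\begin{equation}
\label{eq:limitweak}
\ip{h}{\mu^{(n)}(\cdot)(y)}_{L^2}\longrightarrow\ip{h}{\mu_{Y|X=\cdot}(y)}_{L^2}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:limitstrong}
\bE\norm{\mu^{(n)}(X)-\mu_{Y|X}}_\cG^2\longrightarrow0
\end{equation}
if and only if Assumption~B$^*$ holds.
In particular, \eqref{eq:limitstrong} holds if $k$ is characteristic, if $\cH+\bR$ is dense in $L^2$, or if $f_{\psi(y)}\in\overline{\cH+\bR}$ for every $y\in\cY$.
\end{theorem}

\begin{proof}
Take $\cK=\cH^{(n)}$ in Lemma~\ref{lem:key}.
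This gives the range inclusion, and the error is $r_n=\mu_{Y|X=\cdot}-\mu^{(n)}$.
By \eqref{eq:weak} and \eqref{eq:key},
\[
|\ip{h}{r_n(\cdot)(y)}_{L^2}|
=|\ip{h-P_nh}{r_n(\cdot)(y)}_{L^2}|
\le\norm{h-P_nh}_{L^2}\norm{T\psi(y)}_{L^2}\longrightarrow0,
\]
which is \eqref{eq:limitweak}.
Since $SP_nh\to Sh$ for all $h$, the $j$th term in \eqref{eq:error} decreases to $\dist_{L^2}(Tg_j,\ran S)^2$.
It is at most $\norm{Tg_j}_{L^2}^2$, and $\sum_j\norm{Tg_j}_{L^2}^2=\bE\norm{\mu_{Y|X}-\mu_Y}_\cG^2<\infty$.
By dominated convergence,
\[
\bE\norm{r_n(X)}_\cG^2\longrightarrow\sum_j\dist_{L^2}(Tg_j,\ran S)^2.
\]
As $T$ is bounded, this limit is zero exactly when $\ran T\subseteq\overline{\ran S}$, which is Assumption~B$^*$.
The last assertion follows from Lemma~\ref{lem:dense}.
\end{proof}

\begin{remark}
\label{rem:HS}
The map $\cH\to L^2$ is Hilbert--Schmidt, since $\sum_n\norm{h_n}_{L^2}^2=\bE\norm{\varphi(X)}_\cH^2$.
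So the operator $C_X^\dagger C_{XY}$ of Theorem~\ref{thm:main} is Hilbert--Schmidt as a map into $L^2$, as noted by \citet{klebanov2020}.
As a map into $\cH$ it need not be.
If $Y=X$ and $\ell=k$, then Assumption~B holds and $C_X^\dagger C_{XY}$ is the projection onto $(\ker C_X)^\perp$, which typically has infinite rank.
This case lies outside \citet[Theorem~5.8]{klebanov2021}, whose hypothesis makes the operator Hilbert--Schmidt into $\cH$.
\end{remark}

\section{Theory for Uncentred Operators}
\label{sec:uncentred}

The uncentred results \citep[Theorems~5.3 and~5.4]{klebanov2020} need no new argument.
Put $\uu C_X^{(n)}=P_n\,\uu C_XP_n$ and $\uu C_{XY}^{(n)}=P_n\,\uu C_{XY}$.

\begin{theorem}[Uncentred CME]
\label{thm:uncentred}
Let Assumption~\ref{ass:standing} hold.
\begin{enumerate}[label=(\alph*)]
\item
Under Assumption~$\uu$C, the operator $\uu W=\uu C_X^\dagger\,\uu C_{XY}$ is bounded and
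\[
\ip{h}{\mu_{Y|X=\cdot}(y)}_{L^2}=\ip{h}{(\uu W^*\varphi(\cdot))(y)}_{L^2}
\qquad\text{for all }h\in\cH,\ y\in\cY.
\]
If Assumption~A$^*$ also holds, then $\mu_{Y|X=x}=\uu W^*\varphi(x)$ for $\bP_X$-a.e.\ $x$.
\item
We have $\ran\uu C_{XY}^{(n)}\subseteq\ran\uu C_X^{(n)}$.
With $(\uu C_X^{(n)\dagger}\,\uu C_{XY}^{(n)})^*\varphi(x)$ in place of $\mu^{(n)}(x)$, \eqref{eq:limitweak} holds, and \eqref{eq:limitstrong} is equivalent to Assumption~A$^*$.
\end{enumerate}
Assumption~A$^*$ holds if $k$ is $L^2$-universal, if $\cH$ is dense in $L^2$, if Assumption~A holds, or if $f_{\psi(y)}\in\overline{\cH}$ for every $y\in\cY$.
\end{theorem}

\begin{proof}
Replace $\mu_X$ and $\mu_Y$ by zero, so that $Sh=h$ and $Tg=f_g$.
Then \eqref{eq:factor} holds for the uncentred operators, and the three conditions in Remark~\ref{rem:reformulation} become A, A$^*$, and $\uu$C.
The proofs of Section~\ref{sec:centred} used the centring only to pass from $Sh$ to $h$ in \eqref{eq:weak}, a step that is now unnecessary.
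They therefore give (a) and (b).
The first three sufficient conditions for A$^*$ are immediate, and the fourth is Lemma~\ref{lem:dense}(b).
\end{proof}

\section{Almost Everywhere Convergence}
\label{sec:ae}

Theorem~4.4 of \citet{klebanov2020} takes $(h_n)$ to be an eigenbasis of $C_X$.
In addition to \eqref{eq:limitweak} and \eqref{eq:limitstrong}, it asserts that $\mu^{(n)}(x)\to\mu_{Y|X=x}$ for $\bP_X$-a.e.\ $x$ under Assumption~B$^*$.
By \eqref{eq:key}, however, the coordinates of $\mu^{(n)}$ are partial sums of orthogonal series, and such series can diverge pointwise.
The next example meets every hypothesis of that theorem.

\begin{theorem}
\label{thm:counter}
There is an instance of Assumption~\ref{ass:standing} with $\cX=[0,1)$ and $\cY=\bR$ in which
\begin{enumerate}[label=(\roman*)]
\item $k$ is bounded and characteristic, and no non-zero $h\in\cH$ vanishes $\bP_X$-a.e.;
\item $C_X$ has an orthonormal eigenbasis $(h_n)$ with eigenvalues $\sigma_1>\sigma_2>\dots>0$;
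\item for this basis, the sequence $(\mu^{(n)}(x))_n$ diverges in $\cG$ for every $x\in\cX$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be uniform on $[0,1)$.
Take the dyadic intervals $I_n$, the Haar functions $e_n$, and a Borel version of the function $f$ from Lemma~\ref{lem:haar}.
Put
\[
\sigma_n=2^{-n}|I_1|\cdots|I_n|,\qquad h_n=\sqrt{\sigma_n}\,e_n.
\]
Then $\sigma_n$ is strictly decreasing and $h_n^2\le2^{-n}$.
So, for $a\in\ell^2$, the series $\sum_na_nh_n$ converges uniformly.
By orthogonality, its class in $L^2$ determines $a$.
These series, normed by $\norm{a}_{\ell^2}$, form a separable RKHS $\cH$ with orthonormal basis $(h_n)$ and measurable kernel
\[
k(x,x')=\sum_nh_n(x)h_n(x'),\qquad |k|\le1.
\]
Two probability measures with the same embedding give the same integral to every Haar function.
If they agree on a dyadic interval, they therefore agree on both of its halves.
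By induction they agree on all dyadic intervals, and so are equal.
This proves (i).
Since the $e_n$ are orthonormal with mean zero, $\mu_X=0$ and $C_Xh_n=\sigma_nh_n$, which is (ii).

Let $Y=f(X)$ and $\ell(y,y')=yy'$.
Identify $\cG$ with $\bR$, so that $\psi(y)=y$.
Then $\bE[Y^2]<\infty$, $\mu_Y=0$, and $C_{XY}1=\sum_i\ip{f}{h_i}_{L^2}h_i$.
Hence, for every $x$,
\[
\mu^{(n)}(x)
=\bigl(C_X^{(n)\dagger}C_{XY}^{(n)}1\bigr)(x)
=\sum_{i\le n}\sigma_i^{-1}\ip{f}{h_i}_{L^2}h_i(x)
=\sum_{i\le n}\ip{f}{e_i}_{L^2}e_i(x).
\]
This diverges by Lemma~\ref{lem:haar}.
\end{proof}

\begin{remark}
The gap in the original argument lies in \citet[Lemma~A.11]{klebanov2020}, which claims that $\mu^{(n)}(X)$ is a martingale.
Its proof uses $\bE[Z_{n+1}\mid Z_1,\dots,Z_n]=0$ for the Karhunen--Lo\`eve coefficients $Z_i=h_i(X)-\bE[h_i(X)]$, but these are merely uncorrelated.
In our example $I_1=[0,1)$, $I_2=[0,\frac14)$, and $I_3=[0,\frac12)$, so $Z_3$ is a non-zero function of $(Z_1,Z_2)$.
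\end{remark}

Almost everywhere convergence can be recovered by passing to a subsequence or by strengthening the hypothesis.

\begin{proposition}
\label{prop:ae}
Let Assumption~\ref{ass:standing} hold.
\begin{enumerate}[label=(\alph*)]
\item
Under Assumption~B$^*$, there is a sequence $n_i\to\infty$ such that $\mu^{(n_i)}(x)\to\mu_{Y|X=x}$ in $\cG$ for $\bP_X$-a.e.\ $x$.
\item
Under Assumption~B, if $(h_n)$ is an eigenbasis of $C_X$, then this holds for the full sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:limitstrong}, choose $n_i$ with $\sum_i\bE\norm{r_{n_i}(X)}_\cG^2<\infty$.
Then $\sum_i\norm{r_{n_i}(x)}_\cG^2<\infty$ for $\bP_X$-a.e.\ $x$.

(b) Let $W=C_X^\dagger C_{XY}$.
Since $C_X$ is diagonal in the basis $(h_n)$, we have $C_X^{(n)\dagger}C_{XY}^{(n)}=P_nW$.
So $\mu^{(n)}(x)=\mu_Y+W^*P_n(\varphi(x)-\mu_X)$, which converges for every $x$ to the right-hand side of \eqref{eq:CME}.
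Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Closing Remarks}
\label{sec:closing}

The identity \eqref{eq:key} accounts for the whole hierarchy of assumptions.
Assumption~C says that the least squares problem has a solution in $\cH$ for every $g$, and Assumption~B$^*$ says that its minimal error is zero.
Assumption~B is the conjunction of the two.

Centring adds the constants to the fitting space, which is why the centred formula needs weaker hypotheses than the uncentred one.
It does not improve the mode of convergence.
In Theorem~\ref{thm:counter} both mean embeddings vanish and Assumption~A$^*$ holds, so the centred and uncentred approximations coincide and both diverge.
That example uses a kernel built for the purpose.
It leaves open for which standard kernels and distributions the full sequence $\mu^{(n)}$ converges almost everywhere.

\appendix

\section{Technical Results}
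\label{sec:technical}

Part (a) of the first lemma is known \citep[Proposition~5]{fukumizu2009}; see \citet[Lemma~A.4]{klebanov2020} for unbounded kernels.
We include the short argument, which is essentially theirs.

\begin{lemma}
\label{lem:dense}
Let Assumption~\ref{ass:standing} hold.
\begin{enumerate}[label=(\alph*)]
\item If $k$ is characteristic, then $\cH+\bR$ is dense in $L^2$.
\item A closed subspace of $L^2$ that contains $f_{\psi(y)}$ for all $y\in\cY$ contains $f_g$ for all $g\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $0\ne w\in L^2$ is orthogonal to $\cH+\bR$.
Since $w\perp\bR$, its positive and negative parts $w_\pm$ have the same integral $c>0$.
So $c^{-1}w_\pm\,\mathrm{d}\bP_X$ are distinct probability measures.
Both integrate $\norm{\varphi}_\cH$, by the Cauchy--Schwarz inequality.
Since $w\perp\cH$, they have the same embedding, so $k$ is not characteristic.

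(b) The map $g\mapsto f_g$ is bounded and linear, and the $\psi(y)$ span a dense subspace of $\cG$.
\end{proof}

The second lemma is used only for the counterexample.
Divergence of rearranged Haar series is classical, and the ordering by midpoints is borrowed from that literature; see \citet{olevskii1961}, \citet{bochkarev1968}, and \citet[Chapter~3]{kashin1989}.

A \emph{dyadic interval of level} $j\ge0$ is a set $I=[i2^{-j},(i+1)2^{-j})$ with $0\le i<2^j$.
Let $\chi_I$ equal $-1$ on its left half, $+1$ on its right half, and $0$ elsewhere, both halves being half-open.
The Haar functions $|I|^{-1/2}\chi_I$ are orthonormal in $L^2[0,1)$ and have mean zero.

\begin{lemma}
\label{lem:haar}
There are an enumeration $(I_n)$ of the dyadic intervals and a function $f\in L^2[0,1)$ of mean zero such that, with $e_n=|I_n|^{-1/2}\chi_{I_n}$, the series $\sum_n\ip{f}{e_n}_{L^2}e_n(x)$ diverges for every $x\in[0,1)$.
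\end{lemma}

\begin{proof}
For $p\ge0$, let block $p$ consist of the intervals of the $2^p$ levels $j$ with $2^p-1\le j<2^{p+1}-1$.
List the blocks in order, and list the intervals within each block by increasing midpoint.
Put $a_n=2^{-p}$ if $I_n$ is in block $p$.
The lengths of the intervals of one level sum to $1$, so $\sum_na_n^2|I_n|=\sum_p4^{-p}2^p<\infty$.
Hence $f=\sum_na_n\chi_{I_n}$ converges in $L^2$, has mean zero, and satisfies $\ip{f}{e_n}_{L^2}e_n=a_n\chi_{I_n}$.

Fix $x$.
One interval of each level contains $x$, so block $p$ contributes $2^p$ non-zero terms at $x$, each of modulus $2^{-p}$.
Such a term is positive if the midpoint of its interval is at most $x$, and negative otherwise.
Within the block, therefore, the partial sums first rise and then fall, by amounts that add up to $1$.
They oscillate by at least $\frac12$ in every block, and so cannot converge.
\end{proof}

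\end{document}
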